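\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}

\newcommand{\Gc}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ensemble}[2]{\par\medskip\noindent
  \fbox{\parbox{0.96\linewidth}{\textbf{#1}\par\smallskip #2}}\par\medskip}

\title{Short Proofs of the Lower Bounds on Active Learning\\
for Graphical Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many node observations are needed to recover a degree-bounded Ising or Gaussian graphical model when the nodes to be observed are chosen adaptively. Scarlett and Cevher gave minimax lower bounds for this problem, and we provide a short, self-contained proof of them. Every term comes from one change of measure, in which the reference distribution may be the true model with a random edge deleted. We obtain their Ising theorem in full, with one hypothesis removed. We obtain their Gaussian theorem in full when the model class is defined by its partial correlations. If the inverse covariance matrix must also have unit diagonal, as in their formulation, we show that the constant $4$ in the first Gaussian term is false in general. In that case we prove the theorem with the optimal universal constant $2$, and with the constant $4$ whenever the partial correlations tend to zero or the degree tends to infinity.
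\end{abstract}

\section{Introduction}

A graphical model describes the conditional independence structure of $p$ random variables by a graph, and \emph{graphical model selection} is the task of finding that graph from samples. In the \emph{active} version studied by Dasarathy \emph{et al.} \cite{Das16}, the learner pays for each variable that it observes, and may use past data to decide what to observe next. Scarlett and Cevher \cite{SC17} showed that for graphs of bounded degree, the standard passive lower bounds essentially survive this extra freedom.

Their proof bounds a mutual information round by round through a chain of conditional entropies, and converts the result into divergences using \cite{Sha14}. The Ising case then relies on a divergence estimate for cliques and a graph count, both imported from \cite{San12}. The Gaussian case involves a constrained maximization over the ways of dividing an observation among cliques. The purpose of this paper is to give a shorter proof that uses nothing beyond the textbook properties of relative entropy.

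\subsection{Contributions}

\begin{enumerate}
\item We derive all five terms in the two main theorems of \cite{SC17} from one lemma, whose proof is a single likelihood ratio computation. The lemma allows the reference distribution to be random. Deleting one random edge then handles the first term of both theorems together, and the only objects to be counted are pairs of nodes. The imported clique estimate is replaced by a few lines resting on the fact that $r$ spins have entropy at most $r\log 2$. The imported graph count and the constrained maximization each shrink to one displayed line. Section~\ref{sec:proofs} contains the entire proof.
\item We correct the first Gaussian term. The argument of \cite{SC17} overcounts perfect matchings, which affects the first term of both theorems by a factor of two. Edge deletion restores this factor for Ising models, and for Gaussian models with unrestricted diagonal. For Gaussian models with unit diagonal, we give an algorithm showing that it cannot be restored in general.
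\end{enumerate}
The shorter argument also yields more. It removes the hypothesis $\lambda d\ge1$, doubles the second Gaussian term, and recovers a factor of $p$ that is lost in the second Ising term of \cite{SC17}.

\subsection{Related Work}

The closest work is \cite{SC17}. A later exposition by the same authors \cite[Sec.~4.2.3]{SC21} covers adaptive sampling for Ising forests; we know of no other proof of the full theorems. The passive bounds are due to Santhanam and Wainwright \cite{San12} for Ising models and to Wang \emph{et al.} \cite{Wan10} for Gaussian models. Our Ensembles 2 and 3 are those of \cite{San12,SC17}. Ensembles 1 and 4 are variants of the isolated edges and disjoint cliques of \cite{SC17}, with the clique covariance of \cite{Wan10}. The convexity step in Section~\ref{sec:G2} is a direct use of a monotonicity property already noted in \cite{SC17}.

Lemma~\ref{lem:fano} combines known ingredients. Fano's inequality with a reference that varies with the hypothesis, proved by reduction to two outcomes, is discussed by Gerchinovitz \emph{et al.} \cite{GMS20}. The cancellation of an adaptive sampling rule from a likelihood ratio is classical, and is used for adaptive sensing in \cite{Cas14,CLS14}. Comparing hypotheses that differ in one component is the idea behind Assouad's method, and appears in Castro's bounds for support recovery \cite{Cas14}. What we add is the choice of reference and the short estimates that follow it.

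Lemma~\ref{lem:clique} is an energy--entropy comparison of a kind familiar in statistical physics. Passive lower bounds with an exponent close to $2\lambda d$ were obtained by Gangrade \emph{et al.} \cite{GNS20}, whose clique estimates assume $\lambda d\gtrsim\log d$. Our counterexample uses the resampling idea of distilled sensing \cite{HCN11}, and exploits a gap between almost exact and exact recovery that is known from database alignment \cite{DCK19}.

\subsection{Structure of the Paper}

Section~\ref{sec:setup} sets up the problem, Section~\ref{sec:results} states the two theorems, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:discussion} examines the sharpness of two of the terms. The supplementary material proves the side results, on which the theorems do not depend.

\section{Active Learning for Graphical Model Selection}\label{sec:setup}

\subsection{Preliminaries}

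Let $V=\{1,\dots,p\}$ and $1\le d\le p-1$, and let $\Gc_d$ be the set of graphs $G=(V,E)$ with maximal degree at most $d$.

\medskip\noindent\textbf{Ising Model:} For $\lambda>0$, the class $\Gc_{d,\lambda}$ consists of the distributions
\[
P_G(x)\propto\exp\Big(\lambda\sum_{\{u,v\}\in E}x_ux_v\Big),\qquad x\in\{-1,1\}^p,\quad G\in\Gc_d .
\]

\noindent\textbf{Gaussian Model:} For $\tau\in(0,1)$, the \emph{free-diagonal} class $\Gc^*_{d,\tau}$ consists of the distributions $N(0,\Theta^{-1})$, with $\Theta$ positive definite, such that for some $G\in\Gc_d$ and all $u\ne v$,
\[
\frac{|\Theta_{uv}|}{\sqrt{\Theta_{uu}\Theta_{vv}}}=
\begin{cases}\tau&\{u,v\}\in E\\ 0&\text{otherwise.}\end{cases}
\]
This normalization of the edge strengths is the one used in \cite{Wan10}. The \emph{unit-diagonal} class $\Gc_{d,\tau}$, to which \cite{SC17} specializes, also requires $\Theta_{uu}=1$ for all $u$. Any lower bound for it holds for $\Gc^*_{d,\tau}$ as well. We abbreviate
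\[
L=\log\frac1{1-\tau^2}.
\]

Logarithms are natural. We write $D(P\|Q)$ for relative entropy, and $D_S(P\|Q)$ for the relative entropy between the marginals on $S\subseteq V$. We use the chain rule (in particular, additivity over independent components) and the data processing inequality \cite{CT}, along with the formula
\begin{equation}\label{eq:gauss}
D\big(N(0,\Sigma)\,\|\,N(0,I_j)\big)=\tfrac12\big(\operatorname{Tr}\Sigma-j-\log\det\Sigma\big).
\end{equation}

\subsection{Problem Statement}

In round $i$, a possibly randomized algorithm chooses $S_i\subseteq V$ on the basis of what it has seen so far, and observes the coordinates in $S_i$ of a fresh sample from the model. It must respect the budget $\sum_i|S_i|\le n$. By padding with empty sets, we may assume that there are exactly $n$ rounds. The algorithm then outputs a graph $\hat G$, and $\pe$ denotes the supremum of $\PP[\hat G\ne G]$ over the model class.

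The target error probability $\delta\in(0,1)$ is fixed. Asymptotic notation refers to $p\to\infty$, and $d$, $\lambda$ and $\tau$ may depend on $p$.

\section{Main Results}\label{sec:results}

\subsection{Ising Model}

\begin{thm}\label{thm:ising}
Any algorithm with $\pe\le\delta$ on $\Gc_{d,\lambda}$ has
\begin{equation}\label{eq:ising}
n\ge\max\bigg\{\frac{2p\log p}{\lambda\tanh\lambda},\
\frac{e^{\lambda d}\log(pd)}{2\lambda de^{\lambda}},\
\frac{pd\log\frac p{8d}}{4\log2}\bigg\}\,(1-\delta-o(1)).
\end{equation}
\end{thm}
\begin{proof}
The three terms are derived in Section~\ref{sec:pf-ising}.
\end{proof}

This is \cite[Thm.~1]{SC17}, with the same constants and without the assumption $\lambda d\ge1$.

\subsection{Gaussian Model}

\begin{thm}\label{thm:gauss}
Let $d=o(p)$. Any algorithm with $\pe\le\delta$ has
\begin{equation}\label{eq:gaussthm}
n\ge\max\Bigg\{\frac{C\,p\log p}{\log\frac1{1-\tau^2}},\
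\frac{4pd\log\frac pd}{\log\Big(1+\big((d+1)\frac\tau{1-\tau}\big)^2\Big)}\Bigg\}\,(1-\delta-o(1)),
\end{equation}
where $C=4$ for the class $\Gc^*_{d,\tau}$, and $C=\max\{4(1-\tau^2),2\}$ for the class $\Gc_{d,\tau}$.
\end{thm}
\begin{proof}
The two terms are derived in Section~\ref{sec:pf-gauss}.
\end{proof}

In \cite[Thm.~2]{SC17}, the second term is half of ours, and the first is stated with $C=4$ for $\Gc_{d,\tau}$. We do not prove that statement for all parameters, because it is false when $d=1$ and $\tau$ is close to one (Proposition~\ref{prop:upper}). It does follow from Theorem~\ref{thm:gauss} when $\tau\to0$ or $d\to\infty$, by a comparison of the two terms given in the supplementary material.

\begin{cor}\label{cor:four}
If $d=o(p)$ and $d/\tau\to\infty$, then \eqref{eq:gaussthm} holds with $C=4$ for $\Gc_{d,\tau}$ as well.
\end{cor}

\section{Proofs of Main Results}\label{sec:proofs}

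\subsection{Fano's Inequality with a Random Reference}

An \emph{ensemble} is a random pair $(G,H)$ taking finitely many values. Each value of $G$ is a graph, equipped with a model $P_G$ from the class under study. Each value of $H$ is equipped with a reference distribution $Q_H$, which need not belong to the class. When $H$ is constant, we write $Q$ for the reference.

\begin{lem}\label{lem:fano}
Suppose that for every graph $g$ and every set $S\subseteq V$,
\begin{equation}\label{eq:conditions}
\PP[G=g\mid H]\le\frac1M
\qquad\text{and}\qquad
\EE\big[D_S(P_G\|Q_H)\bigm|G\big]\le c\,|S| .
\end{equation}
Then $\pe\le\delta$ implies $cn\ge(1-\delta)\log M-\log2$. In particular, if $M\to\infty$, then
\[
n\ge\frac{\log M}{c}\,(1-\delta-o(1)).
\]
\end{lem}

\begin{proof}
Draw $(G,H)$ and run the algorithm without showing it either one. Let $\PP$ be the law of the whole experiment when the samples come from $P_G$, and $\QQ$ its law when they come from $Q_H$. The law of $(G,H)$ and the algorithm's decisions cancel in the likelihood ratio, so
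\[
D(\PP\|\QQ)=\sum_{i=1}^n\EE_{\PP}\big[D_{S_i}(P_G\|Q_H)\big]\le c\sum_{i=1}^n\EE_{\PP}|S_i|\le cn .
\]
The first inequality holds because, under $\PP$, the set $S_i$ is independent of $H$ given $G$.

Under $\QQ$, the output $\hat G$ is independent of $G$ given $H$. Hence the event $\{\hat G=G\}$ has probability $\beta\le1/M$ under $\QQ$, whereas it has probability $\alpha\ge1-\delta$ under $\PP$. By data processing,
\[
D(\PP\|\QQ)\ge\alpha\log\frac\alpha\beta+(1-\alpha)\log\frac{1-\alpha}{1-\beta}\ge(1-\delta)\log M-\log2 .\qedhere
\]
\end{proof}

It remains to find $M$ and $c$ for each term.

\subsection{Proof of Theorem \ref{thm:ising} (Ising model)}\label{sec:pf-ising}

\subsubsection{First Bound for the Ising Model}\label{sec:I1}

\ensemble{Ensemble 1 [Matching with a hidden edge]}{$G$ is a uniformly random matching with $k=\lfloor p/2-p/\log p\rfloor$ edges, and $H=G-e$ for a uniformly random edge $e$ of $G$. The reference is $Q_H=P_H$.}

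We analyze this ensemble in a form that also covers the Gaussian model. Given $H$, the edge $e$ is uniform among the pairs of isolated nodes of $H$. There are at least $2p/\log p$ such nodes, so we may take $\log M=(2-o(1))\log p$.

Let $P_1$ be the law of an isolated edge and $P_0$ that of two isolated nodes. Suppose that their divergence is at most $\kappa$, and is at most $\kappa/2$ on either node alone. Since $P_G$ and $P_H$ differ only in the independent component $e$, we have $D_S(P_G\|P_H)\le\frac\kappa2|S\cap e|$. Averaging over the $k$ disjoint choices of $e$ gives $c=\kappa/(2k)$, and Lemma~\ref{lem:fano} yields
\begin{equation}\label{eq:edge}
n\ge\frac{2p\log p}{\kappa}\,(1-\delta-o(1)).
\end{equation}

In the Ising model every single spin is uniform, and $P_1(x)/P_0(x)=e^{\lambda x_1x_2}/\cosh\lambda\le e^{\lambda x_1x_2}$. Thus we may take $\kappa=\lambda\,\EE_{P_1}[X_1X_2]=\lambda\tanh\lambda$, which gives the first term of \eqref{eq:ising}.

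\subsubsection{Second Bound for the Ising Model}\label{sec:I2}

\ensemble{Ensemble 2 [Cliques with one edge missing]}{$H$ is a fixed union of $\lfloor p/(d+1)\rfloor$ disjoint cliques of size $d+1$, and $G$ is $H$ minus a uniformly random edge $\{u,v\}$. The reference is $Q=P_H$.}

Here $M=\lfloor\frac p{d+1}\rfloor\binom{d+1}2\ge pd/4$. Let $q=P_G[X_u\ne X_v]$. Since
\[
\frac{P_G(x)}{P_H(x)}=e^{-\lambda x_ux_v}\,\EE_{P_G}\big[e^{\lambda X_uX_v}\big]\le e^{\lambda(1-x_ux_v)},
\]
we have $D(P_G\|P_H)\le2\lambda q$. The two models differ only on the clique $B$ containing $u$ and $v$, and single spins are uniform under both. So $D_S$ vanishes unless $|S\cap B|\ge2$, and data processing gives
\begin{equation}\label{eq:cliquediv}
D_S(P_G\|P_H)\le\lambda q\,|S\cap B| .
\end{equation}
Lemma~\ref{lem:fano} therefore applies with $c=\lambda q$, and the second term of \eqref{eq:ising} follows from the first estimate below. The other estimate is used only in Section~\ref{sec:discussion}.

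\begin{lem}\label{lem:clique}
For all $\lambda>0$ and $d\ge1$, we have $q\le2d\,e^{-\lambda(d-1)}$ and $q\le32\,e^{-2\lambda(d-1)}$.
\end{lem}

\begin{proof}
The case $d=1$ is trivial, so let $r=d-1\ge1$. Write $y\in\{-1,1\}^r$ for the spins in $B\setminus\{u,v\}$ and $s$ for their sum, and define the distribution $\mu(y)\propto e^{\lambda s^2/2}$. Under $P_G$, the configuration $(y,x_u,x_v)$ has probability proportional to $\mu(y)e^{\lambda s(x_u+x_v)}$. These weights sum to $4\,\EE_\mu\cosh^2(\lambda s)$, and those with $x_u\ne x_v$ sum to $2$. Hence $1/q=2\,\EE_\mu\cosh^2(\lambda s)$.

Comparing $y$ with the all-ones vector $\one$ gives
\[
\log\frac1{\mu(y)}\ge\log\frac{\mu(\one)}{\mu(y)}=\frac\lambda2(r^2-s^2)\ge\frac{\lambda r}2\,(r-|s|).
\]
The $\mu$-average of the left side is the entropy of $\mu$, which is at most $r\log2$. Therefore $\lambda\EE_\mu|s|\ge\lambda r-\log4$. Since $2\cosh^2t\ge2\cosh t\ge e^{|t|}$, Jensen's inequality gives $1/q\ge e^{\lambda r}/4\ge e^{\lambda r}/(2d)$. Using $2\cosh^2t\ge e^{2|t|}/2$ instead gives $1/q\ge e^{2\lambda r}/32$.
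\end{proof}

\subsubsection{Third Bound for the Ising Model}

\ensemble{Ensemble 3 [All graphs]}{$G$ is uniform on $\Gc_d$, and $Q$ is uniform on $\{-1,1\}^p$.}

Here $M=|\Gc_d|$, and $c=\log2$ because $Q$ gives mass $2^{-|S|}$ to each configuration on $S$. We may assume $p>8d$, since otherwise the third term is not positive. Fix two disjoint sets of $k=\lfloor p/2\rfloor\ge4p/9$ nodes. The union of any $d$ perfect matchings between them lies in $\Gc_d$. A given union arises from at most $d^{kd}$ ordered $d$-tuples of matchings, because in each matching each node of the first set must be paired with one of its at most $d$ neighbors. Hence
\[
M\ge\frac{(k!)^d}{d^{kd}}\ge\Big(\frac k{ed}\Big)^{kd}\ge\Big(\frac p{7d}\Big)^{pd/4}.
\]
In particular $M\to\infty$, and Lemma~\ref{lem:fano} gives the third term of \eqref{eq:ising}. \qed

\subsection{Proof of Theorem \ref{thm:gauss} (Gaussian model)}\label{sec:pf-gauss}

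\subsubsection{First Bound for the Gaussian Model}

We return to Ensemble 1. Isolated nodes are standard normal, and the two ends of an edge have correlation $\tau$ and a common variance $w$. By \eqref{eq:gauss}, the divergence between $P_1$ and $P_0$ is $\frac12(w-1-\log w)$ on one node, and on both nodes it is
\[
\kappa=w-1-\log w+L/2 .
\]
The former is at most $\kappa/2$, so \eqref{eq:edge} applies.

In $\Gc^*_{d,\tau}$ we may choose $w=1$, which gives $\kappa=L/2$ and $C=4$. In $\Gc_{d,\tau}$ we must take $w=1/(1-\tau^2)=e^L$. Convexity gives $e^L-1=\int_0^Le^t\,dt\le\frac L2(1+e^L)$, so $\kappa\le\frac L2e^L$, and we obtain $C=4(1-\tau^2)$. The value $C=2$ will come from the next ensemble.

\subsubsection{Second Bound for the Gaussian Model}\label{sec:G2}

\ensemble{Ensemble 4($m$) [Random columns]}{Arrange $mk$ fixed nodes in $m$ rows of length $k=\lfloor p/m\rfloor$, and permute every row but the first, uniformly and independently. The columns are the cliques of $G$, each with inverse covariance matrix $(1-\tau)I+\tau\one\one^{\mathsf T}$. The remaining nodes are isolated and standard normal.}

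These models have unit diagonal. Different permutations give different graphs, so for $m=d+1=o(p)$,
\begin{equation}\label{eq:columns}
\log M=d\log k!=(1-o(1))\,\frac{pd}m\log\frac pd .
\end{equation}

Under $Q$, let the nodes be independent centered Gaussians, with variance $1/(1-\tau)$ in the array and $1$ outside it. Multiplying the array variables by $\sqrt{1-\tau}$ changes no divergence, makes $Q$ standard normal, and gives each column the covariance matrix
\[
\Big(I+\frac xm\one\one^{\mathsf T}\Big)^{-1}=I-\frac bm\one\one^{\mathsf T},
\qquad\text{where } x=\frac{m\tau}{1-\tau},\quad b=\frac x{1+x}.
\]
A $j\times j$ principal submatrix has one eigenvalue $1-jb/m$, and the others equal $1$. By \eqref{eq:gauss}, observing $j$ nodes of a column contributes a divergence of $\varphi(jb/m)$, where $\varphi(t)=\frac12(-t-\log(1-t))$. As $\varphi$ is convex and $\varphi(0)=0$,
\[
\varphi\Big(\frac{jb}m\Big)\le\frac jm\,\varphi(b)
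=\frac j{2m}\int_0^x\frac{t\,dt}{(1+t)^2}
\le\frac j{2m}\int_0^x\frac{t\,dt}{1+t^2}
=\frac j{4m}\log(1+x^2).
\]
Summing over the columns, we may take $c=\frac1{4m}\log(1+x^2)$. Lemma~\ref{lem:fano} and \eqref{eq:columns} now give the second term of \eqref{eq:gaussthm}.

Finally, take $m=2$, so that $\log M=(\frac12-o(1))\,p\log p$. This time let $Q$ be the product of the one-node marginals of $P_G$, which do not depend on $G$. Each edge inside $S$ contributes $L/2$ to $D_S(P_G\|Q)$, and nothing else contributes. Hence $c=L/4$, which gives the first term with $C=2$. \qed

\section{Discussion: Sharpness of the Bounds}\label{sec:discussion}

The first terms in \cite{SC17} are derived by taking the number of perfect matchings to be $\binom p2\binom{p-2}2\cdots\binom22$. This product counts each matching $(p/2)!$ times, and the logarithm of the true number is asymptotic to $\frac12p\log p$ rather than $p\log p$. In the Ising case the loss can also be absorbed by using the exact single-edge divergence, $\lambda\tanh\lambda-\log\cosh\lambda$. The Gaussian divergence leaves no such room.

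Ensemble 1 gains the missing factor because a hidden edge has $p^{2-o(1)}$ possible positions, whereas a perfect matching has entropy only about $\log p$ per edge. This requires many isolated nodes. In the unit-diagonal class, an isolated node can be recognized from its variance when $\tau$ is large, and an algorithm can take advantage of this.

\begin{prop}\label{prop:upper}
For every $\eta>0$ there is $\tau_0<1$ such that, for each fixed $\tau\in[\tau_0,1)$, some algorithm achieves $\pe\to0$ on $\Gc_{1,\tau}$ with $n\le(2+\eta)\,p\log p/L$.
\end{prop}

Consequently, \cite[Thm.~2]{SC17} fails as printed for $d=1$, any $\delta<1/2$, and $\tau$ close enough to one. Moreover, $2$ is the largest constant $C$ for which \eqref{eq:gaussthm} holds on $\Gc_{d,\tau}$ for all $d$, $\tau$ and $\delta$.

The second Ising term, in contrast, can be improved considerably. It is noted in \cite{SC17} that this term falls short of its passive counterpart by a factor of $p$. Using a random reference in Ensemble 2 removes that loss, and Lemma~\ref{lem:clique} doubles the exponent.

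\begin{prop}\label{prop:factorp}
Any algorithm with $\pe\le\delta$ on $\Gc_{d,\lambda}$ has
\[
n\ge\frac{p\,e^{2\lambda(d-1)}\log(pd)}{96\,\lambda(d+1)}\,(1-\delta-o(1)).
\]
\end{prop}

Both propositions are proved in the supplementary material.

\section{Conclusion}

The minimax lower bounds for active graphical model selection reduce to two numbers: how many graphs remain possible once a reference is known, and the divergence from that reference per observed node. For each term, both can be estimated in a few lines. We leave open the best constant in the first term for the unit-diagonal Gaussian class at a given fixed pair $(d,\tau)$.

\newpage
\appendix
\noindent{\LARGE\bf Supplementary Material}

\section{Proof of Corollary \ref{cor:four}}

By passing to subsequences, it is enough to treat two cases: $\tau\to0$, and $d\to\infty$ with $\tau$ bounded away from zero. In the first case, $4(1-\tau^2)=4-o(1)$.

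In the second case, $L$ is bounded away from zero, and
\[
1+\Big(\frac{(d+1)\tau}{1-\tau}\Big)^2\le\frac{(d+1)^2}{(1-\tau)^2}\le4(d+1)^2e^{2L}.
\]
So the denominator of the second term in \eqref{eq:gaussthm} is $O(L\log d)$. Also, $\log p=\log d+\log\frac pd\le2\log d\,\log\frac pd$ for large $p$. The ratio of the second term to $4p\log p/L$ is therefore $\Omega(d/\log^2d)$, which tends to infinity. \qed

\section{Proof of Proposition \ref{prop:upper} (Gaussian model)}

Let $\sigma=e^{L/2}$. In a model from $\Gc_{1,\tau}$, isolated nodes have variance $1$, and the other nodes, which we call \emph{matched}, have variance $\sigma^2$. If $\{u,v\}$ is an edge, then one of $X_u\pm X_v$ has variance $2/(1+\tau)\le2$. If $u$ and $v$ are matched but not adjacent, then both have variance $2\sigma^2$.

Let $R=\log\sigma$, and call a vector in $\RR^t$ \emph{small} if its squared Euclidean norm is at most $R^2t$. Let $W\sim N(0,wI_t)$. Markov's inequality, applied to $e^{\|W\|^2/8}$ and to $e^{-\|W\|^2/(2R^2)}$ respectively, gives
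\[
\PP[W\text{ is not small}]\le\big(\sqrt2\,e^{-R^2/8}\big)^t\ \text{ if }w\le2,
\qquad
\PP[W\text{ is small}]\le\big(\sqrt e\,R/\sigma\big)^t\ \text{ if }w\ge\sigma^2 .
\]
Fix $\epsilon\in(0,1)$ with $2\frac{1+\epsilon}{1-\epsilon}<2+\eta$. For $\tau$ close enough to one, both bounds are at most $\sigma^{-(1-\epsilon)t}$. We choose
\[
t=\Big\lceil\frac{1+\epsilon}{1-\epsilon}\cdot\frac{2\log p}L\Big\rceil ,
\]
so that both are at most $p^{-1-\epsilon}$. Given $t$ samples, let $x_u\in\RR^t$ list the values at node $u$. A pair $\{u,v\}$ \emph{passes} if $x_u+x_v$ or $x_u-x_v$ is small. The algorithm has two stages.
\begin{enumerate}
\item Take $t$ samples of all nodes, and discard each node $u$ for which $x_u$ is small. The pairs of remaining nodes that pass are the \emph{candidates}. Accept each candidate that is disjoint from all the others.
\item If the other candidates cover more than $4p^{1-\epsilon/2}$ nodes, output the empty graph. Otherwise, take $t$ new samples of those nodes, accept those of the candidates that pass again, and output all accepted pairs.
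\end{enumerate}
This uses at most $t(p+4p^{1-\epsilon/2})\le(2+\eta)\,p\log p/L$ observations for large $p$.

With probability $1-O(p^{-\epsilon})$, the discarded nodes are exactly the isolated ones, and every edge is a candidate. A non-adjacent pair of matched nodes passes with probability at most $2p^{-1-\epsilon}$, so with probability at least $1-p^{-\epsilon/2}$, at most $p^{1-\epsilon/2}$ such false pairs pass.

Assume these events hold. A false candidate meets the true edges at its two endpoints, so only true edges are accepted in the first stage. Every other candidate is either false or an edge meeting a false one, so these candidates cover at most $4p^{1-\epsilon/2}$ nodes. The output is then correct unless some edge fails in the second stage, or some false pair passes in both stages. The probability of this is at most $p\cdot p^{-1-\epsilon}+\binom p2(2p^{-1-\epsilon})^2=o(1)$. \qed

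\section{Proof of Proposition \ref{prop:factorp} (Ising model)}

Fix $K=\lfloor p/(d+1)\rfloor$ disjoint cliques of size $d+1$, and let $k=\lceil K/2\rceil$.

\ensemble{Ensemble 2a [Cliques with many edges missing]}{$G$ is obtained by choosing $k$ of the cliques uniformly at random and deleting a uniformly random edge from each. $H$ is obtained from $G$ by restoring one of these $k$ edges, chosen uniformly. The reference is $Q_H=P_H$.}

Given $H$, the graph $G$ is uniform among
\[
M=(K-k+1)\binom{d+1}2\ge\frac{K+1}2\cdot\frac{d(d+1)}2\ge\frac{pd}4
\]
possibilities. The bound \eqref{eq:cliquediv} holds with $B$ the restored clique, and averaging over the $k$ disjoint choices of $B$ gives $c=\lambda q/k$. We have $k\ge\frac{K+1}3\ge\frac p{3(d+1)}$, and Lemma~\ref{lem:clique} gives $q\le32e^{-2\lambda(d-1)}$. The result follows from Lemma~\ref{lem:fano}. \qed

\end{document}
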